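# A cut-and-paste proof of the Friedl–Teichner slicing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedl and Teichner characterised the knots that are homotopy ribbon with group $\mathbb Z$ or $BS(1,2)$ by the vanishing of an Ext group. We give a direct geometric proof. We cut the zero surgery along a surface, cap off the two sides, fill the resulting 3-manifold, and reglue. The 4-manifold obtained contains an explicit family of spheres to which Freedman's sphere embedding theorem applies. No Poincaré complexes, normal maps, $L$-groups or Blanchfield forms are needed.

## 1. Introduction

Throughout, $G$ is either $\mathbb Z=\langle a\rangle$ or
$$BS(1,2)=\langle a,c\mid aca^{-1}=c^2\rangle\cong \mathbb Z\ltimes\mathbb Z[1/2],$$
and $\Lambda=\mathbb Z[G]$. A knot $K\subset S^3$ is *homotopy ribbon with group $G$* if it bounds a locally flat disc in $D^4$ whose complement has fundamental group $G$, and the knot group maps onto this group. Such a knot is in particular topologically slice. Let $M_K$ be the zero surgery on $K$.

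**Theorem 1** (Friedl–Teichner [FT, Theorem 1.3]). *A knot $K$ is homotopy ribbon with group $G$ if and only if, for some epimorphism $\pi_1M_K\to G$,*
$$\operatorname{Ext}^1_\Lambda(H_1(M_K;\Lambda),\Lambda)=0 .$$

### Previous proofs

The case $G=\mathbb Z$ is Freedman's theorem on knots with Alexander polynomial one [FQ, 11.7B]. For that case, Garoufalidis and Teichner [GT, Appendix] gave a direct proof from the disc embedding theorem.

For $BS(1,2)$, all the proofs I know use the surgery programme. Friedl and Teichner proceed as follows.

1. They show with a spectral sequence that $(K(G,1),M_K)$ is a Poincaré pair.
2. They reduce its Spivak fibration to obtain a normal map.
3. They compute $L_4(\Lambda)$, using a Whitehead group calculation, Ranicki's exact sequence for twisted Laurent extensions, and known $L$-groups of cyclic groups.
4. They apply the topological surgery exact sequence.
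5. They prove the converse with a noncommutative Blanchfield form.

Conway and Powell [CP] and Conway [Co] classify the discs and quote [FT] for existence. Davis and Hillman [DH1, DH2] prove a much more general existence theorem for aspherical 4-manifolds, using Poincaré pairs, surgery and known cases of the Farrell–Jones conjecture.

### What is new

The contribution of this paper is a proof of Theorem 1, for both groups and in both directions, that uses none of this apparatus. The $L$-group is neither computed nor quoted. Its role is taken by an elementary construction of a 3-manifold (Lemma 5). The case $G=\mathbb Z$ is proved by the same argument, although for that case alone I claim no improvement on [GT].

Let $M$ be a closed connected oriented 3-manifold with an epimorphism $\varphi\colon\pi_1M\to\Gamma$. A *filling* is a compact oriented topological 4-manifold $W$ with $\partial W=M$ and $\pi_1W=\Gamma$, such that inclusion induces $\varphi$. We prove the theorem in the following form.

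**Theorem 2.** *Suppose $H_1(M)\cong\mathbb Z$ and $\varphi\colon\pi_1M\to G$ is onto. The following are equivalent.*

* (a) $\operatorname{Ext}^1_\Lambda(H_1(M;\Lambda),\Lambda)=0$.
* (b) $\varphi^*\colon H^2(G;\Lambda)\to H^2(M;\Lambda)$ *is onto.*
* (c) $(M,\varphi)$ *has a filling with Euler characteristic zero.*

The main implication is (b)⇒(c). Cutting along a surface reduces $BS(1,2)$ to $\mathbb Z$, and reduces $\mathbb Z$ to the trivial group.

### Quoted results

The deep inputs are Freedman's basic theorems, which also underlie the earlier proofs.

**(F1)** [F; FQ] Every homology 3-sphere bounds a compact contractible 4-manifold. A compact contractible 4-manifold with boundary $S^3$ is homeomorphic to $D^4$.

**(F2)** *Sphere embedding* [FQ; PRT, Theorem B and the remarks following it]. Let $W$ be a connected oriented 4-manifold with solvable fundamental group and even intersection form on $H_2(W;\mathbb Z)$. Let $\lambda$ be its equivariant intersection form. Suppose $f_i,g_i\in\pi_2W$, $1\le i\le h$, satisfy $\lambda(f_i,f_j)=0$ and $\lambda(f_i,g_j)=\delta_{ij}$ for all $i,j$. Then the $f_i$ are represented by disjoint locally flat framed spheres, and surgery on these spheres does not change $\pi_1W$.

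We also use two classical facts.

**(P)** [B] Finitely generated projective $\mathbb Z[c^{\pm1}]$-modules are free.

**(S)** [FM, Theorem 6.4] On a compact connected oriented surface with at most one boundary component, every symplectic basis of $H_1$ is represented by a standard system of simple closed curves.

As usual, we use that locally flat discs have normal bundles [FQ, §9.3] and that orientable 3-manifolds are spin. The ring $\Lambda$ is a skew Laurent ring over a commutative domain, hence an Ore domain, so rank and torsion of $\Lambda$-modules behave as usual.

### Theorem 2 implies Theorem 1

The exterior of a homotopy ribbon disc with group $G$ is a filling of $M_K$ with $\chi=0$.

Conversely, given such a filling $W$, attach a 2-handle along a meridian of $K$ so as to undo the zero surgery. The result has boundary $S^3$ and $\chi=1$. It is simply connected, because the meridian normally generates $\pi_1M_K$. So it is contractible, and is $D^4$ by (F1). The cocore of the handle is a locally flat disc with boundary $K$ and exterior $W$. The knot group maps onto $\pi_1M_K$, and hence onto $\pi_1W$. ∎

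## 2. The homological implications

Let $X$ be the circle if $G=\mathbb Z$, and the mapping torus of $z\mapsto z^2$ on $S^1$ if $G=BS(1,2)$. It is a $K(G,1)$, so $H^3(G;\Lambda)=0$. We regard maps as inclusions by using mapping cylinders.

We need only the lowest case of universal coefficients, over any group ring. Suppose a free chain complex has $H_i=0$ for $i<n$. It is then homotopy equivalent to a projective complex starting in degree $n$. It follows that $H^i=0$ for $i<n$, and that
$$H^n=\operatorname{Hom}(H_n,\Lambda),\qquad 0\to \operatorname{Ext}^1(H_n,\Lambda)\to H^{n+1}\to \operatorname{Hom}(H_{n+1},\Lambda)\ \text{ is exact.}\tag{UC}$$
For the exact sequence, note that an $(n+1)$-cocycle vanishing on cycles is the same as a homomorphism defined on the $n$-boundaries.

**Lemma 3.** *In the setting of Theorem 2, $\operatorname{coker}\varphi^*\cong\operatorname{Ext}^1_\Lambda(H_1(M;\Lambda),\Lambda)$. Hence (a)⇔(b).*

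*Proof.* Apply (UC) to $(X,M)$ with $n=2$. This gives an exact sequence
$$0\to\operatorname{Ext}^1_\Lambda(H_1(M;\Lambda),\Lambda)\to\operatorname{coker}\varphi^*\to\operatorname{Hom}_\Lambda(H_2(M;\Lambda),\Lambda).$$
The last module is torsion-free. So it suffices to show that $H^2(M;\Lambda)$ is torsion, or by duality that $H_1(M;\Lambda)$ is torsion.

Give $M$ a cell structure with one vertex and $n$ edges. Over $\Lambda$, the kernel of $\partial_1$ has rank $n-1$. Since $b_1(M)=1$, the matrix of $\partial_2$ has a square submatrix $\Theta$ of size $n-1$ whose augmentation has nonzero determinant. It is enough to show that $\Theta$ is injective.

This is clear for $G=\mathbb Z$. Otherwise, substituting $c=e^y$ embeds $\Lambda$ in the ring of series $\sum_{j\geq0} y^jv_j$ with $v_j\in\mathbb Q[a^{\pm1}]$ and $ay=2ya$. Suppose $v\Theta=0$ with $v\ne0$. The lowest nonzero coefficient $v_j$ of the vector $v$ satisfies $v_j\,\Theta|_{c=1}=0$. This is impossible, since $\det\Theta|_{c=1}\neq0$. ∎

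**Lemma 4.** *If $W$ is a filling of $(M,\varphi)$, then $\pi_2W$ has rank $\chi(W)$. If $\chi(W)=0$, then $W$ is aspherical and (b) holds.*

*Proof.* Use $\Lambda$ coefficients. We have $H_1(W)=0$ and $H_i(W,M)=0$ for $i\le1$. By duality and (UC), $H_3(W)=H_4(W)=0$, and $H_2(W)\cong\operatorname{Hom}(H_2(W,M),\Lambda)$ is torsion-free. As $H_0(W)$ is torsion, $\pi_2W=H_2(W)$ has rank $\chi(W)$.

If $\chi(W)=0$, the universal cover is therefore acyclic, so $W\simeq X$. Then (b) follows from $H^3(W,M)\cong H_1(W)=0$. ∎

It remains to prove (b)⇒(c).

## 3. Realising a Lagrangian by a 3-manifold

Let $B=\langle c\rangle$ be trivial or infinite cyclic, and put $R=\mathbb Z[B]$. A tilde will always denote a $B$-cover.

Let $F$ be a closed connected oriented surface with an epimorphism $\psi\colon\pi_1F\to B$.

* If $B\cong\mathbb Z$, then $\psi$ is intersection with a nonseparating simple closed curve $J$. Let $F_0$ be the complement of a punctured torus containing $J$.
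* If $B=1$, put $J=\emptyset$ and $F_0=F$.

Let $h$ be the genus of $F_0$, put $A=H_1(F_0)$, and fix a lift of $F_0$ to $\widetilde F$. All lifts of $J$ are homologous in $\widetilde F$, and
$$H:=H_1(\widetilde F)/\langle\text{lifts of }J\rangle=\bigoplus_{b\in B}bA .$$
The sum is orthogonal for the intersection pairing $u\cdot v$. Thus $H\cong R^{2h}$, and the form $\langle u,v\rangle=\sum_b(u\cdot bv)\,b$ is nonsingular. A submodule is *isotropic* if this form vanishes on it.

**Lemma 5.** *Suppose $H=P\oplus P'$, where $P$ and $P'$ are isotropic submodules. Then $F$ bounds a compact connected oriented 3-manifold $Y$ over which $\psi$ extends, such that $H_2(\widetilde Y)=0$ and inclusion induces an isomorphism $H/P\cong H_1(\widetilde Y)$. Moreover, $H/P\cong R^h$.*

*Proof.* The form identifies $P'$ with the dual of $P$. By (P), there are dual bases $p_1,\dots,p_h$ of $P$ and $q_1,\dots,q_h$ of $P'$. If $B=1$, then (S) gives a handlebody $Y$ with meridians $p_i$. So assume $B\cong\mathbb Z$.

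*A finite piece of $H$.* Let $E$ be the $\mathbb Z$-span of the $p_i$ and $q_i$. We have two orthogonal decompositions
$$H=\bigoplus_kA_k=\bigoplus_k E_k,\qquad A_k=c^kA,\quad E_k=c^kE.$$
Write $A_{\ge k}$, $E_{<k}$, and so on for partial sums. After multiplying all $p_i,q_i$ by a high power of $c$, we have $A\subset E_{\le0}$. Then $A_{\le k}\subset E_{\le k}$ for all $k$. Taking orthogonal complements gives $E_{\ge k}\subset A_{\ge k}$ for all $k$. Put
$$C=A_{\ge0}\cap E_{<0},\qquad D=A_{\ge0}\cap E_{\le0}.$$
The two inclusions give orthogonal decompositions
$$D=A\oplus cC=C\oplus E,\qquad A_{\ge i}\cap E_{\le j}=c^iC\oplus E_i\oplus\dots\oplus E_j\quad(i\le j),\tag{1}$$
as well as $H=A_{<0}\oplus C\oplus E_{\ge0}$. For large $n$, the group $C$ lies in the unimodular lattice $A_0\oplus\dots\oplus A_n$, and is therefore an orthogonal summand of it. Hence $C$ has a finite symplectic basis.

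*The manifold.* Take an oriented surface $\Sigma$ with one boundary component and with intersection lattice $H_1(\Sigma)=D$. By (S), each of the two splittings of $D$ in (1) can be realised in the interior of $\Sigma$.

* In $\Sigma\times0$, choose a copy of $F_0$ inducing the inclusion $A\subset D$, and a disjoint subsurface $S'$ with homology $cC$.
* In $\Sigma\times1$, choose standard curves representing the $p_i,q_i$, and a disjoint subsurface $S$ with homology $C$.

Here $S$ and $S'$ are connected and have one boundary component each. Let $Y_0$ be $\Sigma\times[0,1]$ with 2-handles attached along the curves $p_i$. Form $Y$ from $Y_0$ by gluing $S$ to $S'$, using a diffeomorphism that induces $c\colon C\to cC$ and preserves the orientations coming from $\Sigma$. Then $Y$ is oriented. Let $\widetilde Y$ be the chain of copies $c^kY_0$ in which $S'\subset c^kY_0$ is glued to $S\subset c^{k+1}Y_0$.

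Removing the interiors of $S$ and $S'$ from $\partial Y_0$ leaves the union of $F_0$ and a pair of pants. Cutting $F$ along $J$ gives the same surface. So we may identify $\partial Y$ with $F$ by the identity on $F_0$, sending $\partial S$ to $J$ with either coorientation. Choose the coorientation for which $\partial\widetilde Y=\widetilde F$ equivariantly, with the fixed lift of $F_0$ lying in $Y_0$.

*Its homology.* First omit the 2-handles. The $k$th block of $\widetilde Y$ then has $H_1=c^kD$ and $H_2=0$. It meets the next block in a connected surface whose $H_1$ is the common subgroup $c^{k+1}C$ of $c^kD$ and $c^{k+1}D$. By Mayer–Vietoris and (1), the union of blocks $i,\dots,j$ has $H_2=0$ and $H_1=A_{\ge i}\cap E_{\le j}$.

So the union of all blocks has $H_2=0$ and $H_1=H$. The 2-handles are attached along the classes $c^kp_i$, which form a $\mathbb Z$-basis of $P$. Hence $H_2(\widetilde Y)=0$ and $H_1(\widetilde Y)=H/P$. The inclusion of $\widetilde F$ induces the quotient map, since it does so on each $A_k$ and $J$ bounds $S$. ∎

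## 4. Constructing the filling

Assume (b). We prove (c) first for $G=\mathbb Z$ and then for $G=BS(1,2)$. The argument is the same in both cases, and Step 5 of the second case uses the result of the first.

### Step 1. Cut $M$ along a surface

A surface dual to a generator of $H^1(M)$ has a nonseparating component $F$. Intersection with $F$ is an isomorphism $H_1(M)\to\mathbb Z$. Cut $M$ along $F$ to obtain a connected manifold $V$, with boundary inclusions $i_\pm\colon F\to F_\pm\subset V$. Then $\pi_1M$ is obtained from $\pi_1V$ by adding a generator $t$ and the relations
$$t\,i_-(x)\,t^{-1}=i_+(x),\qquad x\in\pi_1F.$$

The group $B=\varphi(\pi_1V)$ is a finitely generated subgroup of $[G,G]$, which is trivial or $\mathbb Z[1/2]$. So $B$ is cyclic, and $B$ and $\varphi(t)$ generate $G$. After exchanging $F_\pm$ if necessary, conjugation by $\varphi(t)$ is squaring on $[G,G]$. We may therefore choose the generators in the presentation of $G$ so that $a=\varphi(t)$ and $B=\langle c\rangle$. Here $B=1$ if $G=\mathbb Z$, and $B\cong\mathbb Z$ otherwise.

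Put $\psi=\varphi\circ i_-$. Then $\varphi\circ i_+=\psi^2$, the pointwise square. The presentation shows that $\pi_1M$ maps onto $\mathbb Z\times(B/\operatorname{im}\psi)$. As $H_1(M)\cong\mathbb Z$, the map $\psi\colon\pi_1F\to B$ is onto. We adopt the notation $R,J,H,h$ of Section 3.

Let $\widehat M$ be the $G$-cover of $M$. We claim that
$$H_1(\widehat M)\text{ is generated by the lifts of }J.\tag{2}$$

If $G=\mathbb Z$, then (b) and duality give $H_1(\widehat M)=0$. Otherwise, represent $\psi$ by a map $f\colon F\to S^1$ having $J$ as a regular fibre. Represent $\varphi|_V$ by a map $V\to S^1$ equal to $f$ on $F_-$ and to $f^2$ on $F_+$. Together with $f\times\mathrm{id}$ on $F\times[0,1]$, this defines a map $M\to X$. It induces $\varphi$ under a suitable identification $\pi_1X=G$.

The preimage of an interior point of the single 2-cell of $X$ is $J$. So the image of $\varphi^*$ is generated by the Poincaré duals of the lifts of $J$, and (2) follows from (b).

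### Step 2. Split $H$ into two Lagrangians

Let $N=V_0\cup V_1\cup\cdots$ be the half of the infinite cyclic cover of $M$ in which $F_+\subset V_k$ is glued to $F_-\subset V_{k+1}$. Its boundary is $F$. Since $\varphi(\pi_1V_k)=\langle c^{2^k}\rangle$, we have $\varphi(\pi_1N)=B$.

Hence the $B$-cover $M^+:=\widetilde N$ is a component of the preimage of $N$ in $\widehat M$. Its boundary is the connected surface $\widetilde F$. Let $M^-$ be the closure of $\widehat M\setminus M^+$, and put
$$L^\pm=H_1(M^\pm)/\langle\text{lifts of }J\text{ in }M^\pm\rangle,\qquad P^\pm=\ker(H\to L^\pm).$$
By (2) and the Mayer–Vietoris sequence
$$H_1(\widetilde F)\to H_1(M^+)\oplus H_1(M^-)\to H_1(\widehat M),$$
the map $H\to L^+\oplus L^-$ is onto. Therefore $H=P^++P^-$ and $L^+=H/P^+$.

Each $P^\pm$ is isotropic. Indeed, any lift of $J$ lies in a translate $g\widetilde F$, and its homology class there is fixed by $gcg^{-1}$. Two nontrivial cyclic subgroups of $\mathbb Z[1/2]$ intersect nontrivially, so this class is fixed by a positive power of $c$. Thus, given cycles $u,v$ representing elements of $P^\pm$, there is a nonzero $r\in R$ such that $ru$ and $rv$ bound in $M^\pm$. (Take $r=c^m-1$ for suitable $m$, or $r=1$ if $B=1$.) Cycles on the boundary of an oriented 3-manifold that bound inside it have intersection number zero. So $\langle ru,rv\rangle=0$, and hence $\langle u,v\rangle=0$.

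Now $P^+\cap P^-$ is orthogonal to $P^++P^-=H$, so it is zero. Apply Lemma 5 with $P=P^+$. We obtain a 3-manifold $Y$ with $\partial Y=F$ and $H_2(\widetilde Y)=0$, such that
$$H_1(\widetilde Y)=H_1(\widetilde F)/\overline P=L^+\cong R^h .\tag{3}$$
Here $\overline P\subset H_1(\widetilde F)$ is the preimage of $P^+$, and both equalities are induced by inclusions.

### Step 3. Cap off $V$

Glue copies $Y_\pm$ of $Y$ to $F_\pm$ to obtain the closed oriented 3-manifold
$$Q=Y_-\cup V\cup Y_+ .$$
Map $\pi_1Q$ onto $B$ using $\psi$ on $Y_-$, $\varphi$ on $V$, and $\psi^2$ on $Y_+$. We claim that
$$H_1(\widetilde Q)\cong R^h.\tag{4}$$

Regard $\widetilde V$ as the part of $M^+$ over $V_0$. Its boundary components are translates $g\widetilde F$. We obtain $\widetilde Q$ by gluing a copy of $\widetilde Y$ to each of them. We obtain $M^+$ by gluing $gM^+$ to each of them except $\widetilde F$ itself.

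By (3) and Mayer–Vietoris, gluing $\widetilde Y$ to $g\widetilde F$ divides $H_1$ by the image of $g\overline P$. Gluing on $gM^+$ and then killing the lifts of $J$ in it has exactly the same effect. The remaining lifts of $J$ in $M^+$ lie in $\widetilde F$, and so belong to $\overline P$. Hence $H_1(\widetilde Q)$ is $L^+$ modulo the image of $\overline P$. That image is zero, which proves (4).

### Step 4. Extend the spin structure

Fix a spin structure on $M$. It induces spin structures on $V$, $N$ and $F$. We claim that the one on $F$ extends over $Y$.

The obstruction lies in $H^2(N\cup_FY,N;\mathbb Z/2)$ and maps to $w_2(N\cup_FY)=0$. By the exact sequence of this pair, it suffices to show that
$$\partial\colon H_2(Y,F;\mathbb Z/2)\to H_1(N;\mathbb Z/2)$$
is zero.

Since $H_i(\widetilde Y,\widetilde F)=0$ for $i\le1$, the projection $H_2(\widetilde Y,\widetilde F)\to H_2(Y,F;\mathbb Z/2)$ is onto. The boundary of a class in $H_2(\widetilde Y,\widetilde F)$ lies in $\overline P$, so it is homologous in $\widetilde N$ to a combination of lifts of $J$.

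Finally, each copy of $J$ in $N$ is zero mod 2. Indeed, when $B\cong\mathbb Z$, a regular fibre of the map $V\to S^1$ of Step 1 is a homology from $J\subset F_-$ to $2J\subset F_+$. This proves the claim.

We now give $Q$ the spin structure obtained by using the same extension on $Y_-$ and $Y_+$.

### Step 5. Fill $Q$

By (4), there is an $h$-component link $\ell\subset Q$ whose components have closed lifts forming an $R$-basis of $H_1(\widetilde Q)$. Attach 2-handles to $Q\times[0,1]$ along $\ell$, with framings for which the spin structure extends. This gives a spin cobordism $T$ from $Q$ to a 3-manifold $Q'$, and the map to $B$ extends over $T$.

We check that $H_1(\widetilde Q')=0$. Since $H^2(B;R)=0$, applying (UC) to $(K(B,1),Q)$ shows that
$$H^1(Q;R)\to\operatorname{Hom}_R(H_1(\widetilde Q),R)$$
is onto. By duality, $\widetilde Q$ contains closed surfaces algebraically dual to the components of $\widetilde\ell$. So the meridians of $\widetilde\ell$ are null-homologous in its complement, and $H_1(\widetilde Q\setminus\widetilde\ell)=H_1(\widetilde Q)$. The surgery kills a basis of this module. Thus $\widetilde Q'$ is connected and has $H_1=0$.

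It follows that $Q'$ has an aspherical filling $\Delta$ with group $B$.

* If $B=1$, then $Q'$ is a homology sphere, and we use (F1).
* If $B\cong\mathbb Z$, then $H_1(Q')\cong\mathbb Z$ and $Q'$ satisfies (a). We use the case $G=\mathbb Z$ of Theorem 2, together with Lemma 4.

Put $U=T\cup_{Q'}\Delta$. It is obtained from $\Delta$ by attaching $h$ 2-handles along the meridians of $\ell$, which are trivial in $\pi_1\Delta=B$. So $U$ is a filling of $Q$ with group $B$, and
$$U\simeq K(B,1)\vee\bigvee^hS^2,\qquad \pi_2U\cong R^h,\qquad H_2(\widetilde U,\widetilde Q)\cong H^2(U;R)\cong R^h .$$
The boundary map $H_2(\widetilde U,\widetilde Q)\to H_1(\widetilde Q)$ is a surjection $R^h\to R^h$, hence an isomorphism. Therefore $\pi_2U\to H_2(\widetilde U,\widetilde Q)$ is zero, and *the equivariant intersection form of $U$ vanishes*.

### Step 6. Reglue and apply the sphere embedding theorem

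Let $W$ be obtained from $U$ by identifying $Y_-\subset\partial U$ with $Y_+\subset\partial U$. Then $W$ is oriented and $\partial W=M$. By van Kampen's theorem,
$$\pi_1W=\langle B,a\mid a\psi(x)a^{-1}=\psi(x)^2,\ x\in\pi_1Y\rangle=G,$$
and $W$ is a filling of $(M,\varphi)$. We verify the hypotheses of (F2).

*Evenness.* The submanifold $W\setminus\operatorname{int}\Delta=T/(Y_-\sim Y_+)$ is spin by Steps 4 and 5. It carries all of $H_2(W;\mathbb Z)$, because $H_2(\Delta,Q')\cong H^2(\Delta)=0$. So the intersection form of $W$ is even.

*The spheres.* The universal cover of $W$ consists of copies of $\widetilde U$ glued along copies of $\widetilde Y$. Since $H_2(\widetilde Y)=0=H_1(\widetilde U)$, Mayer–Vietoris gives
$$0\to\Lambda\otimes_R\pi_2U\to\pi_2W\to\Lambda\otimes_RH_1(\widetilde Y)\to0 .$$
Both outer terms are isomorphic to $\Lambda^h$. So an $R$-basis $f_1,\dots,f_h$ of $\pi_2U$ is part of a basis of $\pi_2W\cong\Lambda^{2h}$. We have $\lambda(f_i,f_j)=0$ by Step 5, and $\chi(W)=2h$ by Lemma 4.

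*Their duals.* Applying (UC) to $(X,W)$ gives the exact sequence
$$H^2(G;\Lambda)\to H^2(W;\Lambda)\to\operatorname{Hom}_\Lambda(\pi_2W,\Lambda)\to H^3(G;\Lambda)=0 .$$
Choose $\xi_j\in H^2(W;\Lambda)$ with $\xi_j(f_i)=\delta_{ij}$. By (b), we can subtract a class coming from $H^2(G;\Lambda)$ to arrange that $\xi_j|_M=0$. This does not change the values of $\xi_j$ on spheres. Now $\xi_j$ comes from $H^2(W,M;\Lambda)$, which is $\pi_2W$ by duality. So there is $g_j\in\pi_2W$ with $\lambda(f_i,g_j)=\delta_{ij}$.

Since $G$ is solvable, (F2) allows us to do surgery on $f_1,\dots,f_h$ without changing the fundamental group. Each surgery lowers the Euler characteristic by 2, so the result is a filling of $(M,\varphi)$ with $\chi=0$. This proves (c), and completes the proofs of Theorems 2 and 1. ∎

**Example.** Suppose $K$ has genus one and satisfies the Ext condition for $G=BS(1,2)$. We can take $F$ to be a torus. Then $h=0$, and $Y$ is the solid torus with meridian $J$. There is no surgery to do in Steps 5 and 6. The disc exterior is a 4-manifold homotopy equivalent to a circle, with two solid tori in its boundary identified.

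## Sources of ideas

Condition (b) and its relation to (a) come from [FT, Lemmas 3.2 and 3.3]. The torsion statement in Lemma 3 is a special case of [COT, Proposition 2.11], and its proof follows Strebel's method [St]. The asphericity in Lemma 4 was proved for disc exteriors in [CP, Lemma 2.1].

The aim of going straight to Freedman's embedding theorem is that of [GT]. Step 2 adapts a standard decomposition from codimension one splitting theory [Ca]. Comparing two bases by truncating to half-lines, as in (1), is familiar from the algebra of Laurent extensions [R]. Capping off a surface by a handlebody and regluing is modelled on the treatment of fibred ribbon knots in [CG].
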